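\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp smoothing effect of Navier-Stokes equations]{Sharp $(H,H^{s+1})$-smoothing effect of two-dimensional Navier-Stokes equations with white noise of arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smoothing effect; random attractor; optimal regularity; fractal dimension; multiplicative noise.}

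\begin{abstract}
We consider the Navier-Stokes equations on $\mathbb T^2$ with a force $f\in H^{-1}$ and an additive white noise $\sum_jh_j\,\d W_j$ of trace class in the phase space $H$. No smallness is assumed. For every $s\geq1$ we prove that the $(H,H^{s+1})$-smoothing effect holds if and only if $f\in H^{s-2}$ and $\sum_j\|h_j\|_{H^{s-1}}^2<\infty$. The same condition is necessary and sufficient for the random attractor to lie in $H^s$. Under it, the attractor attracts and has finite fractal dimension in the stronger distance of $H^{s+1}$. In particular, $f\in H$ and $h\in H^1$ give an $(H,H^3)$-smoothing effect. We also construct $H^2$ absorbing sets and $(H,H^2)$-random attractors for linear multiplicative noise, a problem left open by Cui, Liu and Xin, and for additive noise on smooth bounded domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic Navier-Stokes (NS) equations on $\mathbb T^2=[0,L]^2$ in the projected form
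\begin{equation}\label{ns}
\d u+\big(\nu Au+B(u)\big)\,\d t=f\,\d t+\sum_{j\geq1}h_j\,\d W_j,\qquad u(0)=u_0\in H.
\end{equation}
Here $\nu>0$, $H$ is the space of periodic, divergence-free $L^2$ fields of mean zero, and $P$ is the orthogonal projection onto $H$. The Stokes operator $A=-P\Delta$ has first eigenvalue $\lambda_1$, and $B(u)=B(u,u)$ with $B(u,v)=P((u\cdot\nabla)v)$. The $W_j$ are independent two-sided real Wiener processes. For $s\in\R$ we write $H^s=D(A^{s/2})$, $\|\cdot\|_s=\|A^{s/2}\cdot\|_{L^2}$ and $\|\cdot\|=\|\cdot\|_0$.

The dynamics of \eqref{ns} in $H$ has been studied extensively. Random attractors for noise of any size were constructed by Crauel \& Flandoli \cite{CF}, and for irregular noise by Brze\'zniak et al.\ \cite{BL,B6}. Their dimension in $H$ was estimated by Debussche \cite{De} and Langa \& Robinson \cite{LR}. For attractors in $H^1$, including multiplicative noise, see \cite{KWM}; for the Sobolev regularity of individual solutions, see \cite{KS}.

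Regularity in $H^2$ is more delicate when $f$ is merely in $H$, since the deterministic proof \cite[Proposition 12.4]{Ro} differentiates the equation in time. The work closest to ours is that of Cui, Liu \& Xin \cite{CLX}. For $f\in H$ and a single noise $h\,\d W$ with
\begin{equation}\label{small}
h\in H^3,\qquad \|\nabla h\|_{L^\infty}<\sqrt\pi\,\nu\lambda_1,
\end{equation}
they obtained an $H^2$ absorbing set, an $(H,H^2)$-smoothing effect at a large random time, and an $(H,H^2)$-random attractor of finite dimension in $H^2$. They expected an extension to bounded domains and left multiplicative noise open. For an anisotropic model with colored noise, Liu, Su, Sun \& Xin \cite{LSSX} obtained $(H,H^3)$-smoothing when $f\in H^2$, $h\in H^4$ and $\nabla h$ is small. Related results for a hyperviscous model are in \cite{LSX}. In these papers differences of solutions are estimated in the space where the solutions lie. We show that for \eqref{ns} the differences gain one full derivative, and we determine exactly which data allow each degree of smoothing.

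\subsection*{Main results. Main techniques}

For $s\geq1$ consider the condition
\begin{equation}\tag{C$_s$}
f\in H^{s-2},\qquad \sum_j\|h_j\|_{s-1}^2<\infty.
\end{equation}
We write (C$_s^+$) if, in addition, $\sum_j\|h_j\|_{s-1+\delta}^2<\infty$ for some $\delta>0$. The following is assumed throughout.

\begin{assumption}
Condition {\rm(C$_1$)} holds, that is, $f\in H^{-1}$ and $\sum_j\|h_j\|^2<\infty$.
\end{assumption}

Equation \eqref{ns} then generates a random dynamical system (RDS) $\phi$ in $H$ over the Wiener shift $\theta_t$. Let $Z(\theta_t\omega)$ and $Y(\theta_t\omega)$ be the stationary solutions of the linear equations
\begin{equation}\label{ZY}
\d Z+\nu AZ\,\d t=f\,\d t+\sum_jh_j\,\d W_j,\qquad \partial_tY+\nu AY=Z.
\end{equation}
Under (C$_s$) we have $Z(\omega)\in H^s$ and $Y(\omega)\in H^{s+2}$ almost surely (Lemma \ref{stokes}).

\begin{main}[$H^s$ random absorbing set]\label{M1}
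Let $s\geq1$ and {\rm(C$_s$)} hold. For each $m\in(s,s+1)$ there is a tempered random variable $\rho_m$ such that
\[
\B_m(\omega)=\{u\in H:\ \|u-Z(\omega)\|_m\leq\rho_m(\omega)\}
\]
is a random absorbing set of $\phi$. It is almost surely compact in $H^s$, and it is tempered in $H^s$ under {\rm(C$_s^+$)}.
\end{main}

We regard $\|u_1-u_2\|_m\in[0,\infty]$ as a distance on $H$, and denote the associated Hausdorff semi-distance and fractal dimension by $\dist_{H^m}$ and $d_f^{H^m}$. These make sense for sets that are not contained in $H^m$.

\begin{main}[Random attractor]\label{M2}
Let $s\geq1$ and {\rm(C$_s$)} hold. Then $\phi$ has a random attractor $\A$ in $H$, and there is a constant $d<\infty$ such that, almost surely,
\begin{enumerate}[\rm(i)]
\item $\A(\omega)\subset H^s$, and $\A(\omega)$ is compact for the distance of $H^{s+1}$;
\item for every tempered set $\D$ in $H$,
\[
\lim_{t\to\infty}\dist_{H^{s+1}}\big(\phi(t,\theta_{-t}\omega,\D(\theta_{-t}\omega)),\A(\omega)\big)=0;
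\]
\item $d_f^{H^m}(\A(\omega))=d$ for all $0\leq m\leq s+1$.
\end{enumerate}
Under {\rm(C$_s^+$)} these statements hold on a $\theta_t$-invariant set of full measure, and $\A$ is a tempered $(H,H^s)$-random attractor.
\end{main}

The key estimate is the following one, valid at every positive time.

\begin{main}[$(H,H^{s+1})$-smoothing effect]\label{M3}
Let $s\geq1$ and {\rm(C$_s$)} hold. For each $t>0$ there are a constant $C_t$ and a tempered random variable $L_t$ such that
\begin{align*}
&\|\phi(t,\theta_{-t}\omega,u_{1,0})-\phi(t,\theta_{-t}\omega,u_{2,0})\|_{s+1}\\
&\qquad\leq L_t(\omega)\,e^{C_tM^4}\big(1+\|Y(\omega)\|_{s+2}\big)\|u_{1,0}-u_{2,0}\|
\end{align*}
whenever $\|u_{1,0}\|,\|u_{2,0}\|\leq M$.
\end{main}

The hypothesis is necessary, for every choice of the data.

\begin{main}[Optimality]\label{M4}
Let $s>1$ and suppose that {\rm(C$_s$)} fails. Then almost surely, for every $t>0$,
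\begin{enumerate}[\rm(i)]
\item $\phi(t,\theta_{-t}\omega,H)\cap H^s=\emptyset$, and in particular $\A(\omega)\cap H^s=\emptyset$;
\item every nonempty open subset of $H$ contains $u_{1,0},u_{2,0}$ such that
\[
\phi(t,\theta_{-t}\omega,u_{1,0})-\phi(t,\theta_{-t}\omega,u_{2,0})\notin H^{s+1}.
\]
\end{enumerate}
\end{main}

The RDS of \cite{CLX} is conjugate to $\phi$ by a translation which is tempered in $H^3$. Thus the case $s=2$ contains the three main theorems of \cite{CLX}. For $\phi$, it replaces \eqref{small} by $h\in H^{1+\delta}$, or by $h\in H^1$ for the almost sure statements, and it allows infinitely many noises. It also raises the smoothing, the attraction and the dimension bound from $H^2$ to $H^3$. The case $s=1$ shows that $(H,H^2)$-smoothing needs only $f\in H^{-1}$ and $h\in H$.

The proofs use three ideas.

First, we choose the damping of an Ornstein-Uhlenbeck process from the noise path, separately on each unit interval. The absorbing radius in $H$ then has all moments. This matters because the exponential of a tempered variable need not be tempered. A large deterministic damping is classical \cite{CF,Fl} and was used for moment bounds in \cite{CDS}; an adaptive frequency cut-off in a similar spirit appears in \cite{HR}.

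Second, after the usual subtraction of $Z$ \cite{Fl}, we isolate the roughest part of a difference $w=u_1-u_2$. We prove that
\begin{equation}\label{idea}
\curl w+w\cdot\nabla\curl Y\in H^m\qquad\text{for all }m<s+1.
\end{equation}
This gives the endpoint $H^{s+1}$ with no bound on $Z$ in $L^\infty_tH^s$. The correction is an elementary relative of the paracontrolled ansatz of \cite{GIP}.

Third, backward uniqueness shows that the values of the differences $w$ span $\R^2$ at each point. The regularity of $Y$ can then be recovered from \eqref{idea}, which gives the converse.

Our pathwise estimates allow a merely continuous coefficient in front of $B$. They therefore apply to
\begin{equation}\label{mult}
\d u+\big(\nu Au+B(u)\big)\,\d t=f\,\d t+\sigma u\,\d W,
\end{equation}
and answer the question of \cite{CLX} on multiplicative noise, which is the case $s=2$ below.

\begin{main}[Multiplicative noise]\label{M5}
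Let $s\geq2$, $f\in H^{s-2}$ and $\sigma\in\R$, and read \eqref{mult} in the It\^o or the Stratonovich sense. Its RDS has an absorbing set which is tempered and compact in $H^s$, and an $(H,H^s)$-random attractor satisfying {\rm(i)} and {\rm(ii)} of Main Theorem \ref{M2}. At each positive time the solution map is Lipschitz from bounded sets of $H$ to the distance of $H^{s+1}$. Statement {\rm(iii)} holds for all $\sigma$ in the It\^o case, and for $\sigma^2<2\nu\lambda_1$ in the Stratonovich case.
\end{main}

Smooth bounded domains are treated in Theorem \ref{domain}. We do not decide whether the dimension is finite for larger Stratonovich noise, and we do not consider unbounded domains.

\subsection*{Organization of the paper}

Section \ref{s2} collects the abstract tools, and Section \ref{s3} gives the estimates in $H$ and $H^{1/2}$. The absorbing sets are built in Section \ref{s4}, the smoothing effect is proved in Section \ref{s5}, and the attractor is studied in Section \ref{s6}. Section \ref{s7} proves optimality. Section \ref{s8} treats multiplicative noise and bounded domains.

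\section{Preliminaries: random attractors and their fractal dimension}\label{s2}

Let $\phi$ be a continuous RDS in $H$ over $(\Omega,\mathcal F,\mathbb P,\theta_t)$, with $\theta_1$ ergodic; see \cite{Ar}. We pass to invariant subsets of $\Omega$ of full measure without changing notation.

A random variable $\zeta$ is \emph{tempered} if $e^{-\varepsilon t}\zeta(\theta_{-t}\omega)\to0$ as $t\to\infty$ for all $\varepsilon>0$. A random set is tempered in $H^m$ if its $H^m$ norm is bounded by such a variable. A random set $\B$ is \emph{absorbing} if, for each tempered $\D$ in $H$, the set $\phi(t,\theta_{-t}\omega,\D(\theta_{-t}\omega))$ lies in $\B(\omega)$ for large $t$. An \emph{$(H,H^m)$-random attractor} is a tempered compact random set $\A$ in $H^m$ such that $\phi(t,\omega,\A(\omega))=\A(\theta_t\omega)$ and $\A$ pullback attracts every such $\D$ in $H^m$. For $m=0$ it is called the \emph{random attractor}. It exists whenever there is a tempered compact absorbing set in $H$ \cite{CF,FS}, and it is contained in every absorbing set.

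For a random variable $\zeta\geq0$ put $\zeta^*(\omega)=\sup_{|t|\leq1}\zeta(\theta_t\omega)$, and let
\[
\M=\{\zeta\geq0:\ \E(\zeta^*)^p<\infty\text{ for all }p<\infty\}.
\]
This class is stable under sums, products, shifts, the operation $\zeta\mapsto\zeta^*$, and series $\sum_{n\geq1}e^{-cn}\zeta\circ\theta_{-n}$ with $c>0$. If $\zeta\in\M$, the Borel-Cantelli lemma gives $\zeta(\theta_t\omega)=o(|t|)$ on an invariant set of full measure. Hence
\begin{equation}\label{temp}
\zeta\in\M\quad\Longrightarrow\quad e^\zeta\text{ is tempered}.
\end{equation}

The fractal dimension of a set $K$ is $d_f^{H^m}(K)=\limsup_{\varepsilon\to0}\log N_\varepsilon/|\log\varepsilon|$, where $N_\varepsilon$ is the least number of sets of $H^m$-diameter at most $\varepsilon$ that cover $K$. The next lemma is a random form of the covering argument of \cite{MP}; compare \cite{CCL,LR}.

\begin{lemma}[Dimension in $H$]\label{dim}
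Let $\A$ be the random attractor, and suppose that
\[
\|\phi(1,\omega,u_1)-\phi(1,\omega,u_2)\|_1\leq K(\omega)\|u_1-u_2\|,\qquad u_1,u_2\in\A(\omega),
\]
where $K\geq1$ and $\E\log K<\infty$. Then $d_f^H(\A(\omega))$ is almost surely equal to a finite constant.
\end{lemma}

\begin{proof}
Let $\varepsilon=\exp(-2-\E\log K)$, and cover the unit ball of $H^1$ by $N$ sets of $H$-diameter at most $\varepsilon$. A subset of $\A(\omega)$ of diameter at most $r$ is mapped into a translate of the $H^1$ ball of radius $K(\omega)r$. Its image is thus a union of $N$ sets of diameter at most $\varepsilon K(\omega)r$. By invariance, $\A(\omega)$ is a union of $N^n$ sets of diameter at most
\[
\varepsilon^n\prod_{i=1}^nK(\theta_{-i}\omega)\cdot\operatorname{diam}\A(\theta_{-n}\omega).
\]
By the ergodic theorem and temperedness, this is at most $e^{-n}$ for large $n$. So $d_f^H(\A(\omega))\leq\log N$. Lipschitz maps do not increase dimension, whence $d_f^H(\A(\theta_1\omega))\leq d_f^H(\A(\omega))$. By ergodicity the dimension is constant.
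\end{proof}

We transfer properties to a stronger norm by the argument used in \cite{CLX}.

\begin{lemma}[Lifting]\label{lift}
Let $\A$ be the random attractor and $m\geq0$. Fix $\omega$ such that $S=\phi(1,\theta_{-1}\omega,\cdot)$ is Lipschitz from bounded sets of $H$ to the distance of $H^m$. Then $\A(\omega)$ is compact and pullback attracts tempered sets for this distance, and
\[
d_f^H(\A(\omega))\leq d_f^{H^m}(\A(\omega))\leq d_f^H(\A(\theta_{-1}\omega)).
\]
\end{lemma}

\begin{proof}
Compactness and the dimension bounds follow from $\A(\omega)=S\A(\theta_{-1}\omega)$ and $\|\cdot\|\leq C\|\cdot\|_m$. The sets $D_t=\phi(t-1,\theta_{-t}\omega,\D(\theta_{-t}\omega))$ are uniformly bounded for large $t$. Therefore
\[
\dist_{H^m}(SD_t,\A(\omega))\leq C\dist_H(D_t,\A(\theta_{-1}\omega))\to0.\qedhere
\]
\end{proof}

Closed balls of $H^m$ are closed in $H$. Hence a random set in $H$ whose values are compact in $H^m$ is also measurable in $H^m$.

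\section{The Navier-Stokes equations and the absorbing set in $H$}\label{s3}

\subsection{Functional spaces}

For scalar and tensor fields, $H^s$ and $\|\cdot\|_s$ refer to the usual Sobolev spaces on $\mathbb T^2$. We use the embedding $H^{1/2}\subset L^4$ and the equivalence of $\|u\|_{s+1}$ and $\|\curl u\|_s$ for $u\in H$. The letter $C$ denotes constants that may change from line to line.

The following product law is standard; see \cite[Chapter 4]{RS}. It passes from $\R^2$ to $\mathbb T^2$ by localization.

\begin{lemma}[Product law]\label{prod}
Let $a+b>0$, $c\leq\min\{a,b\}$ and $c\leq a+b-1$, with at least one of the last two inequalities strict. Then $\|g_1g_2\|_c\leq C\|g_1\|_a\|g_2\|_b$. Since $B(u,v)=P\dv(u\otimes v)$, it follows that
\begin{equation}\label{B}
\|B(u,v)\|_{c-1}\leq C\|u\|_a\|v\|_b.
\end{equation}
\end{lemma}

\begin{lemma}[Parabolic smoothing]\label{heat}
Let $g\in C([t_0,t_1];H^k)$ solve $\partial_tg+\nu Ag=F$, or the scalar equation $\partial_tg-\nu\Delta g=F$. If $m<c+2$, then for $t_0<t\leq t_1$,
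\[
\|g(t)\|_m\leq C(t-t_0)^{-\max\{m-k,0\}/2}\|g(t_0)\|_k+C\sup_{[t_0,t_1]}\|F\|_c.
\]
\end{lemma}

\begin{proof}
Use Duhamel's formula and $\|e^{-\nu\tau A}F\|_m\leq C\tau^{-\max\{m-c,0\}/2}\|F\|_c$. The scalar case is identical.
\end{proof}

\subsection{Generation of an RDS}

Let $\Omega=\{\omega\in C(\R;H):\omega(0)=0\}$ carry the law of $\sum_jh_jW_j$, and let $\theta_t\omega=\omega(\cdot+t)-\omega(t)$. The stationary solutions of \eqref{ZY} are given by
\[
Z(\omega)=(\nu A)^{-1}f-\int_{-\infty}^0\nu Ae^{\nu\tau A}\omega(\tau)\,\d\tau,\qquad
Y(\omega)=\int_{-\infty}^0e^{\nu\tau A}Z(\theta_\tau\omega)\,\d\tau.
\]
Let $[\omega]_{\gamma,k}$ be the $\gamma$-H\"older seminorm of $\omega:[0,1]\to H^k$. Under (C$_s$), Kolmogorov's criterion gives $[\omega]_{\gamma,s-1}\in\M$ for $\gamma<1/2$.

\begin{lemma}[The linear processes]\label{stokes}
Let $s\geq1$.
\begin{enumerate}[\rm(i)]
\item Under {\rm(C$_s$)}, $\|Z\|_r$ and $\|Y\|_{r+2}$ belong to $\M$ for every $r<s$, and the paths of $Z$ and $Y$ are continuous in these norms. Under {\rm(C$_s^+$)} this also holds for $r=s$.
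\item The events $\{Z\in H^s\}$ and $\{Y\in H^{s+2}\}$ both have probability one if {\rm(C$_s$)} holds, and both have probability zero otherwise.
\item Almost surely, $t\mapsto Z(\theta_t\omega)$ belongs to $L^2_{loc}(\R;H^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s-1\leq r<s$ and $(r-s+1)/2<\gamma<1/2$. For $\tau<0$,
\[
\|Ae^{\nu\tau A}\omega(\tau)\|_r\leq C|\tau|^{-1-(r-s+1)/2}e^{\nu\lambda_1\tau/2}\|\omega(\tau)\|_{s-1}.
\]
Consequently
\[
\|Z(\omega)\|_r\leq C\|f\|_{s-2}+C\sum_{n\geq1}e^{-\nu\lambda_1n/2}[\theta_{-n}\omega]_{\gamma,s-1},
\]
so $\|Z\|_r\in\M$. For $r<r'<s$, the operator $e^{\nu\tau A}:H^{r'}\to H^{r+2}$ has norm at most $C|\tau|^{-1+(r'-r)/2}e^{\nu\lambda_1\tau/2}$. This gives $\|Y\|_{r+2}\in\M$. The paths have continuous Fourier coefficients and are locally bounded in slightly stronger norms, so they are continuous. Under (C$_s^+$), apply this result with $f=0$ and $s+\delta$ in place of $s$, and add the constants $(\nu A)^{-1}f$ and $(\nu A)^{-2}f$.

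(ii) Both variables are Gaussian, because
\[
Z=(\nu A)^{-1}f+\int_{-\infty}^0e^{\nu\tau A}\,\d\omega(\tau),\qquad
Y=(\nu A)^{-2}f+\int_{-\infty}^0|\tau|e^{\nu\tau A}\,\d\omega(\tau).
\]
By It\^o's isometry, with infinite values allowed,
\begin{equation}\label{iso}
2\nu\,\E\|Z-\E Z\|_s^2=4\nu^3\,\E\|Y-\E Y\|_{s+2}^2=\sum_j\|h_j\|_{s-1}^2.
\end{equation}
This proves the first claim.

Conversely, suppose that a Gaussian variable $G$ in $H$ lies in $H^m$ with positive probability. Let $G'$ be an independent copy, and let $P_n$ project onto the first $n$ eigenfunctions of $A$. Diagonalizing the covariance of $P_n(G-G')$ gives
\[
0<\E e^{-\|G-G'\|_m^2/2}\leq\E e^{-\|P_n(G-G')\|_m^2/2}\leq\big(1+2\E\|P_n(G-\E G)\|_m^2\big)^{-1/2}.
\]
Thus $\E\|G-\E G\|_m^2<\infty$, and then also $\E G\in H^m$. For $(G,m)=(Z,s)$ or $(Y,s+2)$, this is (C$_s$) by \eqref{iso}.

(iii) Use \eqref{iso} with $s=1$, stationarity and Fubini's theorem.
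\end{proof}

With $u=v+Z(\theta_t\omega)$, equation \eqref{ns} becomes
\[
\partial_tv+\nu Av+B\big(v+Z(\theta_t\omega)\big)=0.
\]
The paths of $Z$ are continuous in $L^4$. The Galerkin method therefore gives, for each $v(0)\in H$, a unique solution $v\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);H^1)$, which depends continuously on $v(0)$; see \cite{BL,Fl}. The RDS is $\phi(t,\omega,u_0)=v(t)+Z(\theta_t\omega)$, where $v(0)=u_0-Z(\omega)$.

\subsection{The absorbing set in $H$}

\begin{lemma}[$H$ and $H^{1/2}$ bounds]\label{energy}
There is $\alpha\in\M$, $\alpha\geq1$, with the following property. Let $u(t)=\phi(t,\omega,u_0)$ and $Q=\|u_0\|+\alpha(\omega)$. Then for $0<t\leq1$,
\begin{equation}\label{e1}
\|u(t)\|\leq e^{-\nu\lambda_1t/2}\|u_0\|+C\alpha(\omega),\qquad t^{1/2}\|u(t)\|_{1/2}\leq e^{CQ^2}.
\end{equation}
If $u_0\in H^{1/2}$, then $u$ is bounded in $H^{1/2}$ on $[0,1]$. The difference $w$ between any other solution and $u$ satisfies
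\begin{equation}\label{e2}
\sup_{[0,1]}\|w\|^2+\nu\int_0^1\|w\|_1^2\,\d t\leq e^{CQ^4}\|w(0)\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$. For a number $\alpha\geq1$ put $A_\alpha=\nu A+\alpha$. The pathwise solution of $\d z+A_\alpha z\,\d t=f\,\d t+\d\omega$, $z(0)=0$, is
\[
z(t)=\int_0^te^{-\tau A_\alpha}f\,\d\tau+e^{-tA_\alpha}\omega(t)+\int_0^tA_\alpha e^{-\tau A_\alpha}\big(\omega(t)-\omega(t-\tau)\big)\,\d\tau.
\]
Let $\zeta=\|f\|_{-1}+[\omega]_{7/16,0}\in\M$. For $t\leq1$,
\[
\|z(t)\|_{3/4}\leq C\zeta\Big(t^{1/16}e^{-\alpha t}+\int_0^1\big(\tau^{-7/8}+\tau^{-15/16}\big)e^{-\alpha\tau/2}\,\d\tau\Big)\leq C\zeta\alpha^{-1/16}.
\]
Given a small constant $\varepsilon_0\in(0,1]$, take $\alpha=1+(C\zeta/\varepsilon_0)^{16}$. Then $\alpha\in\M$ and $\|z\|_{3/4}\leq\varepsilon_0$ on $[0,1]$.

The function $Z-z$ solves the Stokes equation with force $\alpha z$. Hence $g=u-z$ belongs to $C([0,1];H)\cap L^2(0,1;H^1)$, and
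\[
\partial_tg+\nu Ag+B(g+z)=\alpha z,\qquad g(0)=u_0.
\]
We have $|(B(g+z),g)|=|(B(g+z,g),z)|\leq C\varepsilon_0(\|g\|_1+1)\|g\|_1$. For $\varepsilon_0$ small,
\[
\frac{\d}{\d t}\|g\|^2+\nu\|g\|_1^2\leq C\alpha^2.
\]
This proves the first bound in \eqref{e1}. Since $\|g\|_{1/2}^2\leq\|g\|\|g\|_1$, it also gives
\begin{equation}\label{e3}
\int_0^1\|g\|_1^2\,\d t\leq CQ^2,\qquad\int_0^1\|u\|_{1/2}^4\,\d t\leq CQ^4.
\end{equation}

Next test with $A^{1/2}g$, which is justified on Galerkin approximations. By \eqref{B}, $\|B(g+z)\|_{-1/2}\leq C\|g+z\|_{3/4}^2$. Also $\|g\|_{3/4}^2\leq\|g\|_{1/2}\|g\|_1$. Therefore
\[
\frac{\d}{\d t}\|g\|_{1/2}^2\leq C\|g\|_1^2\|g\|_{1/2}^2+C\alpha^2.
\]
By Gronwall's lemma and \eqref{e3}, $\|g(t)\|_{1/2}^2\leq e^{CQ^2}(\|g(\tau)\|_{1/2}^2+C\alpha^2)$ for $\tau<t$. Averaging over $\tau\in(0,t)$ gives the second bound in \eqref{e1}. Taking $\tau=0$ gives the claim for $u_0\in H^{1/2}$.

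Finally, $\partial_tw+\nu Aw+B(u+w,w)+B(w,u)=0$, and
\[
|(B(w,u),w)|=|(B(w,w),u)|\leq C\|w\|^{1/2}\|w\|_1^{3/2}\|u\|_{1/2}.
\]
Thus $\frac{\d}{\d t}\|w\|^2+\nu\|w\|_1^2\leq C\|u\|_{1/2}^4\|w\|^2$, and \eqref{e2} follows from \eqref{e3}.
\end{proof}

\begin{theorem}[$H$ absorbing set]\label{absH}
The RDS $\phi$ has an absorbing ball in $H$, centered at $0$, whose radius $R$ belongs to $\M$.
\end{theorem}

\begin{proof}
Iterating the first bound in \eqref{e1} gives
\[
\|\phi(t,\theta_{-t}\omega,u_0)\|\leq e^{-\nu\lambda_1t/2}\|u_0\|+C\sum_{n\geq1}e^{-\nu\lambda_1n/2}\alpha^*(\theta_{-n}\omega).
\]
Let $R$ be one plus the last term.
\end{proof}

\section{Construction of an $H^s$ random absorbing set}\label{s4}

\subsection{Distance to the Stokes process}

We use a deterministic setting that also covers multiplicative noise. Fix $s\geq1$, $J=[t_0,t_1]$ and $\kappa\in C(J)$. Let $Z\in C(J;H^r)$ and $Y\in C(J;H^{r+2})$ for all $r<s$. For $i=1,2$, let $u_i=Z+v_i\in C(J;H)$ be bounded in $H^{1/2}$. Assume that
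\begin{equation}\label{P}
\partial_tv_i+\nu Av_i+\kappa B(u_i)=0,\qquad\partial_tY+\nu AY=\kappa Z.
\end{equation}
By $J'$ we mean any interval $[t_0',t_1]$ with $t_0<t_0'<t_1$. In a proof, $J'$ may shrink finitely many times, each time by as little as we wish. The letter $\Pi$ stands for any quantity of the form
\[
C\Big(1+\sup_J\big(|\kappa|+\|Z\|_r+\|Y\|_{r+2}+\|u_1\|_{1/2}+\|u_2\|_{1/2}\big)\Big)^C,
\]
where $r<s$ and $C$ depend only on $\nu$, $L$, $J$, $J'$ and the Sobolev exponents involved.

\begin{lemma}[$H^m$-distance]\label{boot}
For every $m<s+1$ we have $\sup_{J'}\|v_i\|_m\leq\Pi$. In particular, $\sup_{J'}\|u_i\|_r\leq\Pi$ for every $r<s$.
\end{lemma}

\begin{proof}
Since $s\geq1$, there is $r\in[3/4,s)$ with $m<\min\{r+1,2r\}$. Suppose that $\|u_i\|_b\leq\Pi$ on $J'$ for some $b\in[1/2,r]$; this is true for $b=1/2$. By \eqref{B} with $c=b-1/2$, we have $\|B(u_i)\|_{b-3/2}\leq\Pi$. Lemma \ref{heat} gives $\|v_i\|_{b+1/4}\leq\Pi$ after shrinking $J'$. So $b$ can be replaced by $\min\{b+1/4,r\}$, and after finitely many steps $b=r$.

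Now choose $c\geq0$ with $m-1<c<\min\{r,2r-1\}$. Then $\|B(u_i)\|_{c-1}\leq\Pi$ by \eqref{B}, and Lemma \ref{heat} completes the proof.
\end{proof}

\subsection{$H^s$ random absorbing sets}

Assume (C$_s$). Fix $t>0$ and initial values with $\|u_{i,0}\|\leq M$, and put $u_i(\tau)=\phi(\tau+t,\theta_{-t}\omega,u_{i,0})$. By Lemmas \ref{stokes} and \ref{energy}, the setting \eqref{P} applies on $J=[-\frac12\min\{t,1\},0]$, with $\kappa=1$ and the paths $Z(\theta_\tau\omega)$, $Y(\theta_\tau\omega)$. Applying \eqref{e1} and \eqref{e2} on finitely many unit intervals, we obtain for each quantity $\Pi$
\begin{equation}\label{size}
\Pi\leq e^{CM^4+\zeta(\omega)},\qquad\sup_J\|u_1-u_2\|\leq e^{CM^4+\zeta(\omega)}\|u_{1,0}-u_{2,0}\|.
\end{equation}
Here $C$ and $\zeta\in\M$ depend on $t$, but not on $M$ or the initial values.

\begin{proof}[Proof of Main Theorem \ref{M1}]
By Theorem \ref{absH}, solutions starting from a tempered set in the distant past have norm at most $M=R(\theta_{-1}\omega)$ at time $-1$. Lemma \ref{boot} and \eqref{size} with $t=1$ give
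\[
\|u(0)-Z(\omega)\|_m\leq\exp\big(CR(\theta_{-1}\omega)^4+\zeta(\omega)\big)=:\rho_m(\omega).
\]
This variable is tempered by \eqref{temp}. The remaining claims follow from Lemma \ref{stokes} and the compact embedding $H^m\subset H^s$.
\end{proof}

The set $\B_m$ is tempered and compact in $H$. Hence the random attractor $\A$ exists, and $\A\subset\B_m$.

\section{The $(H,H^{s+1})$-smoothing effect}\label{s5}

In the setting \eqref{P}, put $w=u_1-u_2$ and $|w|_J=\sup_J\|w\|$. Then
\begin{equation}\label{w}
\partial_tw+\nu Aw=-\kappa\big(B(u_1,w)+B(w,u_2)\big).
\end{equation}

\subsection{Smoothing below the endpoint}

\begin{lemma}[$(H,H^m)$-smoothing]\label{sub}
For every $m<s+1$ we have $\sup_{J'}\|w\|_m\leq\Pi|w|_J$.
\end{lemma}

\begin{proof}
Choose $r\in[3/4,s)$ with $m<r+1$. For $b\geq0$, Lemma \ref{boot} and \eqref{B} give, on $J'$,
\begin{equation}\label{Bw}
\|B(u_1,w)+B(w,u_2)\|_{c-1}\leq\Pi\|w\|_b,\qquad c=\min\{b-\tfrac12,r\}.
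\end{equation}
Start with $b=0$. While $b<r+1/2$, Lemma \ref{heat} improves the bound $\|w\|_b\leq\Pi|w|_J$ from $b$ to $b+1/4$. Once $b\geq r+1/2$ we have $c=r$, and one more application of Lemma \ref{heat} gives the bound in $H^m$.
\end{proof}

\subsection{The corrected vorticity}

\begin{lemma}[Corrected vorticity]\label{corr}
Let $y=\curl Y$ and $\psi=\curl w+w\cdot\nabla y$. For every $m<s+1$ we have $\sup_{J'}\|\psi\|_m\leq\Pi|w|_J$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1/4]$ with $m<s+1-2\varepsilon$. Put $\mathcal L=\partial_t-\nu\Delta$ and $\eta=\curl w$. Since $\curl B(u_i)=\dv(u_i\curl u_i)$, we have
\[
\mathcal L\eta=-\kappa\,u_1\cdot\nabla\eta-\kappa\,w\cdot\nabla\curl v_2-\kappa\,w\cdot\nabla\curl Z.
\]
Since $\mathcal Ly=\kappa\curl Z$, the Leibniz rule gives
\[
\mathcal L(w\cdot\nabla y)=\kappa\,w\cdot\nabla\curl Z+\nabla y\cdot\mathcal Lw-2\nu\sum_{k=1}^2\partial_kw\cdot\nabla\partial_ky.
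\]
These computations are valid in distributions on $J'$. Indeed, Lemma \ref{sub}, interpolation and the equations show that
\[
w\in C_tH^{s+1-\varepsilon}\cap C^1_tH^{s-1-\varepsilon},\qquad\nabla y\in C_tH^{s-\varepsilon}\cap C^1_tH^{s-2-\varepsilon}.
\]
In every product the Sobolev exponents therefore add up to at least $2s-1-2\varepsilon>0$, and the identities follow by smooth approximation and Lemma \ref{prod}.

On adding the two identities, the terms containing $\curl Z$ cancel:
\[
\mathcal L\psi=-\kappa\,u_1\cdot\nabla\eta-\kappa\,w\cdot\nabla\curl v_2+\nabla y\cdot\mathcal Lw-2\nu\sum_{k=1}^2\partial_kw\cdot\nabla\partial_ky.
\]
By Lemmas \ref{boot} and \ref{sub}, and by \eqref{w} and \eqref{Bw} with $r=s-\varepsilon$, we have on $J'$
\begin{align*}
\|u_1\|_{s-\varepsilon}+\|\nabla y\|_{s-\varepsilon}&\leq\Pi,&
\|\nabla\eta\|_{s-1-\varepsilon}+\|\mathcal Lw\|_{s-1-\varepsilon}&\leq\Pi|w|_J,\\
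\|w\|_{s-\varepsilon}+\|\nabla w\|_{s-\varepsilon}&\leq\Pi|w|_J,&
\|\nabla\curl v_2\|_{s-1-\varepsilon}+\|\nabla^2y\|_{s-1-\varepsilon}&\leq\Pi.
\end{align*}
As $s\geq1$, multiplication maps $H^{s-\varepsilon}\times H^{s-1-\varepsilon}$ into $H^{s-1-2\varepsilon}$ by Lemma \ref{prod}. Hence $\|\mathcal L\psi\|_{s-1-2\varepsilon}\leq\Pi|w|_J$. Also $\|\psi\|\leq\Pi|w|_J$ on $J'$, and Lemma \ref{heat} gives the result.
\end{proof}

\subsection{Smoothing at the endpoint}

\begin{theorem}[$(H,H^{s+1})$-smoothing]\label{end}
In the setting \eqref{P}, if $Y(t_1)\in H^{s+2}$, then
\[
\|w(t_1)\|_{s+1}\leq\Pi\big(1+\|Y(t_1)\|_{s+2}\big)|w|_J.
\]
\end{theorem}

\begin{proof}
At time $t_1$, Lemma \ref{prod} gives
\[
\|w\|_{s+1}\leq C\|\psi-w\cdot\nabla y\|_s\leq C\|\psi\|_s+C\|w\|_{s+1/2}\|Y\|_{s+2}.
\]
Now apply Lemmas \ref{sub} and \ref{corr}.
\end{proof}

Main Theorem \ref{M3} follows from Theorem \ref{end}, \eqref{size} and \eqref{temp}.

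\section{The $(H,H^s)$-random attractor}\label{s6}

\begin{proof}[Proof of Main Theorem \ref{M2}]
The set $\A(\omega)$ lies in the ball of $H$ of radius $R(\omega)$, and $R\in\M$. By Lemma \ref{sub} with $m=1$ and by \eqref{size}, the hypothesis of Lemma \ref{dim} holds with $\log K\in\M$. So $d_f^H(\A(\omega))=d<\infty$ almost surely.

Almost surely $Z(\omega)\in H^s$ and $Y(\omega)\in H^{s+2}$. The first fact gives $\A(\omega)\subset\B_{s+1/2}(\omega)\subset H^s$. By the second and Main Theorem \ref{M3}, Lemma \ref{lift} applies for all $m\in[0,s+1]$. This proves (i)--(iii).

Under (C$_s^+$), Lemma \ref{stokes}(i) gives the two facts on an invariant set of full measure, and $\B_{s+1/2}$ is tempered in $H^s$. By \eqref{e2}, the function $t\mapsto d_f^H(\A(\theta_t\omega))$ is nonincreasing. Almost surely it equals $d$ at all integers, and hence at all $t$. So (i)--(iii) hold on an invariant set of full measure, and $\A$ is an $(H,H^s)$-random attractor.
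\end{proof}

\section{Optimality of the smoothing effect}\label{s7}

\subsection{Density of the differences of solutions}

The next lemma uses the Dirichlet quotient method of Bardos \& Tartar \cite{BT} and a frequency splitting of Brezis-Gallouet type \cite{BG}. See \cite{Ku} for another logarithmic refinement of this method.

\begin{lemma}[The linearized flow]\label{lin}
Let $u\in L^\infty(0,T;H^{3/4})\cap L^2(0,T;H^1)$, and let $U(t,\tau)$ be the solution operator in $H$ of
\begin{equation}\label{lineq}
\partial_t\xi+\nu A\xi+B(u,\xi)+B(\xi,u)=0.
\end{equation}
Then $U(T,0)H$ is a dense subspace of $H^{3/2}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $u$. We first show that $U(\tau,0)$ has dense range in $H$ for $0<\tau<T$, by proving that its adjoint is injective. After reversing time, the adjoint equation is
\[
\partial_tp+\nu Ap=F,\qquad F=P\big((\nabla p+\nabla p^{\top})u\big).
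\]
Since $\|F\|\leq C\|p\|_1^{1/2}\|p\|_2^{1/2}$, its solutions are strong for positive times.

Suppose that $p(0)\neq0$ and that $p$ first vanishes at a time $t_*\leq\tau$. On $(0,t_*)$ put
\[
\Lambda=\frac{\|p\|_1^2}{\|p\|^2},\qquad D=\frac{\|(A-\Lambda)p\|}{\|p\|}.
\]
Since $(p,(A-\Lambda)p)=0$, we have
\[
\frac12\Lambda'=\frac{(\partial_tp,(A-\Lambda)p)}{\|p\|^2}\leq-\nu D^2+D\frac{\|F\|}{\|p\|}.
\]
Split $u$ at frequency $N\geq2$. The low part has $L^\infty$ norm at most $C(\log N)^{1/2}\|u\|_1$, and the high part has $L^4$ norm at most $CN^{-1/4}\|u\|_{3/4}$. As $\|p\|_2\leq(D+\Lambda)\|p\|$, this gives
\[
\frac{\|F\|}{\|p\|}\leq C(\log N)^{1/2}\|u\|_1\Lambda^{1/2}+CN^{-1/4}(D+\Lambda).
\]
Take $N=C_1(e+\Lambda)^2$, with $C_1$ so large that $CN^{-1/4}\leq\frac\nu2(e+\Lambda)^{-1/2}$. Young's inequality yields
\[
\Lambda'\leq C(1+\|u\|_1^2)\,\Lambda\log(e+\Lambda).
\]
Thus $\log\log(e+\Lambda)$, and hence $\Lambda$, is bounded on $[t_*/2,t_*)$. Since $|(F,p)|\leq C\|p\|_1^2$, we also have $\frac{\d}{\d t}\log\|p\|\geq-C\Lambda$. This contradicts $p(t_*)=0$, so the adjoint is injective.

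The iteration in Lemma \ref{sub}, with $r=3/4$, shows that $U(T,\tau):H\to H^{3/2}$ is bounded for $\tau<T$. Moreover, $\|B(u,\xi)+B(\xi,u)\|_{-1/4}\leq C\|\xi\|_{3/2}$. So the Duhamel operator of \eqref{lineq} has norm at most $C(T-\tau)^{1/8}$ on $C([\tau,T];H^{3/2})$. Consequently $U(T,\tau)g\to g$ in $H^{3/2}$ as $\tau\uparrow T$, for each $g\in H^{3/2}$.

Let a continuous linear functional $\ell$ on $H^{3/2}$ vanish on the range of $U(T,0)=U(T,\tau)U(\tau,0)$. By the first part, $\ell\circ U(T,\tau)=0$ on $H$. Letting $\tau\uparrow T$ gives $\ell=0$.
\end{proof}

\begin{lemma}[Density]\label{span}
Let $T>0$, $\omega\in\Omega$, and let $O\subset H$ be nonempty and open. The differences $\phi(T,\omega,u_{1,0})-\phi(T,\omega,u_{2,0})$ with $u_{1,0},u_{2,0}\in O$ span a dense subspace of $H^{3/2}$.
\end{lemma}

\begin{proof}
The differences lie in $H^{3/2}$ by Lemma \ref{sub} with $s=1$. Choose $u_0\in O\cap H^{3/4}$ and put $u=\phi(\cdot,\omega,u_0)$. By Lemma \ref{energy}, $u$ is bounded in $H^{1/2}$ on $[0,T]$, so $B(u)$ is bounded in $H^{-1}$. Lemma \ref{heat}, applied to $u-Z$, shows that $u$ is bounded in $H^{3/4}$. Also $u\in L^2(0,T;H^1)$ by Lemma \ref{stokes}(iii). Thus Lemma \ref{lin} applies.

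For $g\in H$ and small $\varepsilon>0$, put $w_\varepsilon=\phi(\cdot,\omega,u_0+\varepsilon g)-u$. The function $w_\varepsilon-\varepsilon U(\cdot,0)g$ solves \eqref{lineq} with source $-B(w_\varepsilon)$ and zero initial value. The energy estimate and \eqref{e2} give
\[
\|w_\varepsilon(T)-\varepsilon U(T,0)g\|^2\leq C\int_0^T\|w_\varepsilon\|^2\|w_\varepsilon\|_1^2\,\d t\leq C\varepsilon^4.
\]
By Lemma \ref{sub} and \eqref{size}, $w_\varepsilon(T)/\varepsilon$ is bounded in $H^{7/4}$. It therefore converges to $U(T,0)g$ in $H^{3/2}$, and Lemma \ref{lin} completes the proof.
\end{proof}

\subsection{Necessity of the condition on the data}

\begin{proof}[Proof of Main Theorem \ref{M4}]
Since (C$_1$) holds and (C$_s$) fails, there are $1\leq s_0<s_1\leq s$ with $s_1<s_0+1$ such that (C$_{s_0}$) holds and (C$_{s_1}$) fails. By Lemma \ref{stokes}(ii), almost surely
\[
Z(\omega)\notin H^{s_1},\qquad Y(\omega)\notin H^{s_1+2}.
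\]
Fix such an $\omega$ and any $t>0$. We use Sections \ref{s4} and \ref{s5} with $s_0$ in place of $s$.

By Lemma \ref{boot}, $\phi(t,\theta_{-t}\omega,u_0)-Z(\omega)\in H^{s_1}$ for all $u_0\in H$. This proves (i).

Suppose that (ii) fails for an open set $O$. Then every difference $w$ of two points of $\phi(t,\theta_{-t}\omega,O)$ lies in $H^{s_1+1}$. With $y=\curl Y(\omega)$, Lemma \ref{corr} gives
\[
w\cdot\nabla y=\psi-\curl w\in H^{s_1}.
\]
For each $x\in\mathbb T^2$, evaluation at $x$ maps $H^{3/2}$ continuously onto $\R^2$. By Lemma \ref{span}, the vectors $w(x)$ span $\R^2$. By compactness of $\mathbb T^2$, there are differences $w^1,\dots,w^n$ such that the matrix $G=\sum_kw^k\otimes w^k$ is positive definite everywhere.

Since $s_1>1$, the scalar space $H^{s_1}$ is an algebra that contains the reciprocal of each nowhere vanishing element. Hence $G^{-1}\in H^{s_1}$, and
\[
\nabla y=G^{-1}\sum_{k=1}^nw^k\,(w^k\cdot\nabla y)\in H^{s_1}.
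\]
Thus $Y(\omega)\in H^{s_1+2}$, a contradiction.
\end{proof}

\section{Multiplicative noise and bounded domains}\label{s8}

\subsection{Multiplicative noise}

Here $\Omega$ is the scalar two-sided Wiener space. Let $\mu=\sigma^2/2$ in the It\^o case and $\mu=0$ in the Stratonovich case. With $\kappa(t)=e^{\sigma\omega(t)-\mu t}$ and $u=\kappa\tilde u$, equation \eqref{mult} becomes
\begin{equation}\label{tilde}
\partial_t\tilde u+\nu A\tilde u+\kappa B(\tilde u)=\kappa^{-1}f.
\end{equation}
Its RDS is given by $\phi(t,\theta_{-t}\omega,u_0)=\tilde u(0)$, where $\tilde u(-t)=\kappa(-t)^{-1}u_0$. Put $\Gamma(\omega)=\sup_{|t|\leq1}(\kappa+\kappa^{-1})$, so that $\Gamma\in\M$. Constants below may depend on $f$.

\begin{proof}[Proof of Main Theorem \ref{M5}]
\emph{Step 1: bounds in $H$ and $H^1$.} Testing \eqref{tilde} with $\tilde u$ gives $\frac{\d}{\d t}\|\tilde u\|+\nu\lambda_1\|\tilde u\|\leq\kappa^{-1}\|f\|$. Since $\omega(t)=o(|t|)$, the ball of $H$ of radius
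\[
R(\omega)=1+\|f\|\int_{-\infty}^0e^{\nu\lambda_1\tau}\kappa(\tau)^{-1}\,\d\tau
\]
is tempered and absorbing. On the torus $(B(\tilde u),A\tilde u)=0$, so for $|t|\leq1$,
\begin{equation}\label{ens}
\frac{\d}{\d t}\|\tilde u\|_k^2+\nu\|\tilde u\|_{k+1}^2\leq C\Gamma^2,\qquad k=0,1.
\end{equation}
Suppose that $\|u(-1)\|\leq R(\theta_{-1}\omega)$. The case $k=0$ bounds $\int_{-1}^0\|\tilde u\|_1^2\,\d t$, and the case $k=1$ then gives
\[
\sup_{[-1/2,0]}\|\tilde u\|_1\leq R_1(\omega):=C\Gamma(\omega)R(\theta_{-1}\omega),
\]
where we take $C\geq1$.

\emph{Step 2: higher regularity.} For $|t|\leq1$ define
\[
Z(t)=\int_{-1}^te^{-\nu(t-\tau)A}\kappa(\tau)^{-1}f\,\d\tau,\qquad Y(t)=\int_{-1}^te^{-\nu(t-\tau)A}\kappa(\tau)Z(\tau)\,\d\tau.
\]
Their coefficients along an eigenfunction of $A$ with eigenvalue $\lambda_n$ satisfy
\[
|Z_n(t)|\leq\frac{\Gamma|f_n|}{\nu\lambda_n},\qquad|Y_n(t)|\leq\frac{\Gamma^2|f_n|}{(\nu\lambda_n)^2}.
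\]
Hence $Z$ and $Y$ are continuous in $H^s$ and $H^{s+2}$, respectively, with norms at most $C\Gamma^2$. Solutions of \eqref{tilde} satisfy \eqref{P} with $v_i=\tilde u_i-Z$. Lemma \ref{boot} on $[-1/2,0]$ gives
\[
\|\tilde u(0)-Z(0)\|_{s+1/2}\leq CR_1(\omega)^C.
\]
A power of a tempered variable is tempered. So this inequality defines an absorbing set which is tempered and compact in $H^s$, and the attractor $\A$ exists.

For initial values in a bounded set of $H$, the energy and enstrophy estimates bound the solutions in $H^1$ at positive times. The proof of \eqref{e2} gives Lipschitz continuity in $H$ on such a set. Theorem \ref{end} now yields the $(H,H^{s+1})$-smoothing effect. By Lemma \ref{lift}, statements (i) and (ii) hold and $\A$ is an $(H,H^s)$-random attractor.

\emph{Step 3: dimension.} Under the stated conditions on $\sigma$, there is $p\in(1,2)$ with $p\sigma^2/2<\nu\lambda_1+\mu$. For $\tau<0$ we have $\|\kappa(\tau)^{-1}\|_{L^p(\Omega)}=e^{(p\sigma^2/2-\mu)|\tau|}$. By Minkowski's inequality, $R\in L^p(\Omega)$. Fix $q\in(1,p)$. Then $\E(\Gamma R_1)^q<\infty$ by H\"older's inequality.

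Let $\tilde u_1,\tilde u_2$ start at time $0$ from $\A(\omega)$, and put $w=\tilde u_1-\tilde u_2$. By Step 1 and \eqref{ens},
\[
\sup_{[0,1]}\|\tilde u_i\|_1^2+\int_0^1\|\tilde u_i\|_2^2\,\d t\leq CR_1^2.
\]
The Sobolev and Gagliardo-Nirenberg inequalities give
\[
|(B(w,\tilde u_2),w)|\leq\|\nabla\tilde u_2\|_{L^{q/(q-1)}}\|w\|_{L^{2q}}^2\leq C\|\tilde u_2\|_2\|w\|^{2/q}\|w\|_1^{2-2/q}.
\]
By Young's inequality, $\frac{\d}{\d t}\|w\|^2\leq C\Gamma^q\|\tilde u_2\|_2^q\|w\|^2$. As $q<2$, it follows that
\[
\sup_{[0,1]}\|w\|\leq e^{C(\Gamma R_1)^q}\|w(0)\|.
\]
Lemma \ref{sub} gives $\|\kappa(1)w(1)\|_1\leq CR_1^C\sup_{[0,1]}\|w\|$. Thus Lemma \ref{dim} applies with $\log K\leq C(\Gamma R_1)^q$, and Lemma \ref{lift} gives (iii).
\end{proof}

\subsection{Bounded domains}

Let $\mathcal O\subset\R^2$ be a smooth bounded domain. Let $H$ and $A$ be the usual phase space and Stokes operator for the no-slip condition. We keep the notation $H^s=D(A^{s/2})$ and write $H^s(\mathcal O)$ for the ordinary Sobolev spaces.

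\begin{theorem}\label{domain}
Consider \eqref{ns} on $\mathcal O$ under {\rm(C$_2$)}, and let $2<m<5/2$. Then Main Theorem \ref{M1} holds with $s=2$ and this $m$. Main Theorems \ref{M2} and \ref{M3} hold with $s=2$, with the exponent $s+1$ replaced by $m$, and without the factor containing $Y$. In particular, under {\rm(C$_2^+$)} there is a tempered $(H,H^2)$-random attractor of finite fractal dimension in $H^2$.
\end{theorem}

\begin{proof}
The proofs of Lemmas \ref{heat}, \ref{stokes}, \ref{energy}, \ref{boot} and \ref{sub} use periodicity only through \eqref{B}. In the last two of these lemmas choose $r\in(m-1,3/2)$. Then \eqref{B} is needed only in the following two cases.

The first case is $a,b\geq0$ and $0\leq c<3/2$. We have $H^a\subset H^a(\mathcal O)$, and the product law holds on $\mathcal O$ by extension. It remains to check that $P\dv:H^c(\mathcal O)\to H^{c-1}$ is bounded. For $c=0$ this follows by integration by parts. For $1\leq c<3/2$ it holds because $P$ is bounded on $H^\gamma(\mathcal O)$ and $H^\gamma=H^\gamma(\mathcal O)\cap H$ for $0\leq\gamma<1/2$; see \cite{FM}. Interpolation covers $0<c<1$.

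The second case is \eqref{Bw} with $0\leq b<1/2$. For $\xi\in H^{3/2-b}$, the H\"older and Sobolev inequalities give
\begin{align*}
\int_{\mathcal O}|u_i||w||\nabla\xi|\,\d x&\leq\|u_i\|_{L^4}\|w\|_{L^{2/(1-b)}}\|\nabla\xi\|_{L^{4/(1+2b)}}\\
&\leq C\|u_i\|_{1/2}\|w\|_b\|\xi\|_{3/2-b},
\end{align*}
which is the required bound.

So Theorem \ref{absH} and \eqref{size} hold on $\mathcal O$, and Lemmas \ref{boot} and \ref{sub} hold for this $m$. The proofs of Main Theorems \ref{M1}--\ref{M3} now apply, with Lemma \ref{sub} in place of Theorem \ref{end} and $\B_m$ in place of $\B_{s+1/2}$.
\end{proof}

\end{document}
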